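\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Forests and $K_{2,\ell}$-interval minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar, Rafiey, Tayfeh-Rezaie and Wu found the largest size of a $K_{2,\ell}$-interval minor free ordered bipartite graph with given part sizes. We give a short proof of their theorem. After the first edge at each vertex of one part is removed, such a graph splits greedily into $\ell-2$ forests, and both cases of the formula follow by adding up their sizes. We also observe that the formula they conjectured for $K_{3,\ell}$ fails for every $\ell\geqslant5$.
\end{abstract}

\section{Introduction}

Throughout, $(G;A,B)$ is a simple bipartite graph whose parts $A$ and $B$ each carry a linear order. An \emph{interval} is a nonempty set of consecutive vertices of one part, and two sets of vertices are \emph{adjacent} if some edge joins them. The \emph{interval minors} of $G$ arise by contracting intervals to single vertices and removing edges; the two parts may be interchanged. Thus $K_{k,\ell}$ is an interval minor of $G$ exactly when one part can be partitioned into $k$ intervals and the other into $\ell$ intervals, with each of the former adjacent to each of the latter. To exhibit such a minor it is enough to find disjoint intervals with these adjacencies, since they can be enlarged to partitions. We write $ex(p,q,H)$ for the largest value of $|E(G)|$ when $|A|=p$, $|B|=q$ and $H$ is not an interval minor of $G$.

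Tur\'an type questions for ordered bipartite graphs, or equivalently for $0$-$1$ matrices, go back to \cite{BG,FUR,FH}. Interval minors come from the work of Fox \cite{FOX} on Stanley--Wilf limits. Mohar, Rafiey, Tayfeh-Rezaie and Wu \cite[Theorems 2.3 and 2.5]{MRTW} computed $ex(p,q,K_{2,\ell})$ exactly. Their count for parts of unbalanced sizes was carried over to $K_{k,\ell}$ by Mao, Lai, Wang and Guo \cite{MLWG}, and Jel\'inek and Ku\v cera \cite{JK} studied the structure of matrices with an excluded interval minor. For the hard case, where the parts have nearly equal sizes, the only earlier proof we know is the one in \cite{MRTW}. It takes an extremal graph, shows that consecutive vertices have common neighbours, follows chains of these neighbours across the cuts of $A$, and then double counts over the cuts in selected residue classes modulo $\ell-2$.

Here these four steps are replaced by a decomposition into forests. It applies to every $K_{2,\ell}$-interval minor free graph and settles the unbalanced case as well. We keep from \cite{MRTW} the extremal examples, the idea of setting aside the first edge at each vertex of $A$ (a device familiar from \cite{FH}), and the resulting degree bound, Lemma \ref{forest}(a). Our additional observation is that the edges set aside supply one more interval for free. This gives at once the bound on the number of vertices reaching across a cut, for which \cite{MRTW} uses extremality and chains of common neighbours. The forests then come from the classical greedy colouring of intervals \cite[Section 4.1]{KT}. No outside result is used in the proofs.

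\section{Excluding $K_{2,\ell}$ as an interval minor}

As in \cite{MRTW}, put $m(p,q,\ell)=ex(p,q,K_{2,\ell})$. List the vertices of $A$ as $a_1<\dots<a_p$ and those of $B$ as $b_1<\dots<b_q$. Form $G'$ from $G$ by removing, at each non-isolated vertex of $A$, the edge to its first neighbour. At most $p$ edges are lost, and $b_1$ is isolated in $G'$.

\begin{lemma}\label{forest}
Let $\ell\geqslant3$ and let $G$ be $K_{2,\ell}$-interval minor free. Then
\begin{enumerate}
\item[(a)] every vertex of $B$ has degree at most $\ell-1$ in $G'$;
\item[(b)] $B\setminus\{b_1\}$ can be divided into $\ell-2$ classes, possibly empty, each of which together with $A$ induces a forest in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neighbours and degrees are taken in $G'$. By construction, every neighbour of $b_j$ is adjacent in $G$ to $L_j=\{b_1,\dots,b_{j-1}\}$.

(a) If $b_j$ had $\ell$ neighbours, they would form a $K_{2,\ell}$-interval minor of $G$ with $L_j$ and $\{b_j\}$.

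(b) Vertices of degree at most $1$ lie on no cycle, so they can be added to any class at the end. Place the other vertices of $B$ one at a time, in nondecreasing order of their first neighbours. Suppose that $b$ is next and that its first neighbour is $a_i$. If some class has as yet no neighbour after $a_i$, put $b$ there. This closes no cycle, since $b$ shares at most one neighbour with that class.

Otherwise, take $b$ and, from each class, a vertex with a neighbour after $a_i$. Each of these $\ell-1$ vertices has neighbours in both $\{a_1,\dots,a_i\}$ and $\{a_{i+1},\dots,a_p\}$. If $b_j$ is the first of them in $B$, then $L_j$ contains none of them and is also adjacent in $G$ to both intervals. This gives a $K_{2,\ell}$-interval minor, a contradiction.
\end{proof}

For the lower bound we recall the construction of \cite{MRTW}. Cover $A$ by intervals $I_1,\dots,I_n$ and $B$ by intervals $J_1,\dots,J_n$, so that in both lists each interval ends at the vertex where the next begins. Join all of $I_h$ to all of $J_h$ for every $h$. The result is the \emph{concatenation} of the \emph{blocks} $K_{|I_h|,|J_h|}$. Each block after the first meets the union of the earlier ones in exactly one edge and its two ends.

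If no block contains $K_{2,\ell}$ as a subgraph, then the concatenation is $K_{2,\ell}$-interval minor free. Indeed, cut one part, say $A$, between $a_i$ and $a_{i+1}$. These two vertices lie in a common $I_h$, so $|J_h|\leqslant\ell-1$. No neighbour of $\{a_1,\dots,a_i\}$ comes after $J_h$, and no neighbour of $\{a_{i+1},\dots,a_p\}$ comes before $J_h$. Every interval adjacent to both sets therefore meets $J_h$, and there cannot be $\ell$ disjoint ones.

\begin{example}[\cite{MRTW}]\label{lower}
Given $\ell\geqslant3$ and positive integers $p$ and $q$, write
\begin{equation}\label{pq}
p=(\ell-2)r+e,\qquad q=(\ell-2)s+f,\qquad 1\leqslant e,f\leqslant\ell-2.
\end{equation}
By symmetry we may assume $r\leqslant s$. If $r=s$, concatenate $r$ copies of $K_{\ell-1,\ell-1}$ and one $K_{e,f}$. This gives $r\ell(\ell-2)+ef$ edges. If $r<s$, concatenate $r$ copies of $K_{\ell-1,\ell-1}$, one $K_{e,\ell-1}$ and the star $K_{1,w}$, where $w=q-(\ell-2)(r+1)\geqslant1$. This gives
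$$r\ell(\ell-2)+e(\ell-1)+w-1=(\ell-1)(p-1)+q$$
edges. In both cases the parts have sizes $p$ and $q$, and no block contains $K_{2,\ell}$.
\end{example}

\begin{theorem}[Mohar, Rafiey, Tayfeh-Rezaie and Wu]\label{main}
Let $\ell\geqslant3$ and let $p,q$ be positive integers, written as in \eqref{pq}. Then
$$m(p,q,\ell)=
\begin{cases}
(\ell-1)(p-1)+q & \text{if } r<s,\\
r\ell(\ell-2)+ef & \text{if } r=s.
\end{cases}$$
\end{theorem}

\begin{proof}
Example \ref{lower} gives the lower bounds. For the upper bounds, let $G$ be $K_{2,\ell}$-interval minor free. All but at most $p$ of its edges lie in the $\ell-2$ forests of Lemma \ref{forest}. The forest of a class of size $n$ has at most $p+n-1$ edges, and the class sizes add up to $q-1$. Hence
$$|E(G)|\leqslant p+(\ell-2)(p-1)+(q-1)=(\ell-1)(p-1)+q.$$

Now let $r=s$. Write the size of each class as $r+t$, so that the $\ell-2$ integers $t$ add up to $f-1$. The forest of such a class has at most $(\ell-1)r+et$ edges. For $t\leqslant0$ this holds because Lemma \ref{forest}(a) allows at most $(\ell-1)(r+t)$ edges and $e<\ell-1$. For $t\geqslant1$ it holds because
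$$p+(r+t)-1=(\ell-1)r+e+t-1\leqslant(\ell-1)r+et.$$
Adding over the classes, we obtain
\[
|E(G)|\leqslant p+(\ell-2)(\ell-1)r+e(f-1)=r\ell(\ell-2)+ef.\qedhere
\]
\end{proof}

The remaining value $m(p,q,2)=p+q-1$ from \cite{MRTW} needs no forests. The proof of Lemma \ref{forest}(a) is valid for $\ell=2$ and shows that $G'$ has at most $q-1$ edges. The concatenation of $K_{p,1}$ and $K_{1,q}$ attains the bound.

It is suggested in \cite{MRTW} that for $r=s$ and $e,f>1$ the extremal graphs are those of Example \ref{lower}, up to the order of the blocks. There are others. Let $p=q=\ell=4$, so that $r=1$ and $e=f=2$, and join $a_i$ to $b_j$ when $-1\leqslant j-i\leqslant2$. This graph has $12=m(4,4,4)$ edges and no $K_{3,3}$ subgraph. A $K_{2,4}$-interval minor would have to cut $A$ between the two neighbours $a_1,a_2$ of $b_1$, or cut $B$ between the two neighbours $b_3,b_4$ of $a_4$. In either case it would need the missing edge $a_1b_4$.

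\section{Excluding $K_{3,\ell}$ as an interval minor}

Let $\ell\geqslant4$, $p=(\ell-3)r+e$ and $q=(\ell-3)r+f$, with $2\leqslant e,f\leqslant\ell-2$. By analogy with Theorem \ref{main}, it is conjectured in \cite[Example 4.4]{MRTW} that
$$ex(p,q,K_{3,\ell})=r(\ell-3)(\ell+1)+ef.$$
For $p=q=\ell\geqslant5$ we have $r=1$ and $e=f=3$, so the predicted value is $\ell^2-2\ell+6$. The following graph has one edge more.

\begin{example}
Let $\ell\geqslant5$. From $K_{\ell,\ell}$ remove $a_1b_1$, $a_3b_3$, and the edges $a_ib_\ell$ and $a_\ell b_i$ for $5\leqslant i\leqslant\ell$. These are $2\ell-7$ edges, so $\ell^2-2\ell+7$ remain. Suppose that $K_{3,\ell}$ is an interval minor. By symmetry we may assume that $A$ is partitioned into three intervals, each adjacent to every vertex of $B$. The first interval is adjacent to $b_1$, so it contains $a_2$. The last is adjacent to $b_\ell$, so it contains $a_4$. The middle interval is therefore $\{a_3\}$, which is not adjacent to $b_3$. This contradiction shows that
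$$ex(\ell,\ell,K_{3,\ell})\geqslant\ell^2-2\ell+7.$$
We do not know the correct general formula for $K_{3,\ell}$ when the parts have nearly equal sizes.
\end{example}

\begin{thebibliography}{9}

\bibitem{BG}
D. Bienstock and E. Gy\H{o}ri, An extremal problem on sparse 0-1 matrices, \emph{SIAM J. Discrete Math.} 4 (1991), 17--27.

\bibitem{FOX}
J. Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378.

\bibitem{FUR}
Z. F\"uredi, The maximum number of unit distances in a convex $n$-gon, \emph{J. Combin. Theory Ser. A} 55 (1990), 316--320.

\bibitem{FH}
Z. F\"uredi and P. Hajnal, Davenport--Schinzel theory of matrices, \emph{Discrete Math.} 103 (1992), 233--251.

\bibitem{JK}
V. Jel\'inek and S. Ku\v cera, On the structure of matrices avoiding interval-minor patterns, arXiv:1803.09003.

\bibitem{KT}
J. Kleinberg and \'E. Tardos, \emph{Algorithm Design}, Addison-Wesley, 2006.

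\bibitem{MLWG}
Y. Mao, H.-J. Lai, Z. Wang and Z. Guo, Interval minors of complete multipartite graphs, arXiv:1508.01263.

\bibitem{MRTW}
B. Mohar, A. Rafiey, B. Tayfeh-Rezaie and H. Wu, Interval minors of complete bipartite graphs, arXiv:1408.1155. Statements are cited from the arXiv version.

\end{thebibliography}

\end{document}
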